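\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Hom{\operatorname{Hom}}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\la{\lambda}
\def\al{\alpha}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}
\title[Congruence patterns of Fuchsian groups]{Congruence patterns associated with cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a cocompact Fuchsian group, and let $s_\Ga(n)$ be the number of its subgroups of index $n$. We prove that, if $\Ga$ has positive genus, then modulo every prime power the series $\sum s_\Ga(n)z^n$ is the logarithmic derivative of a polynomial in $z$ whose coefficients are theta series. In arbitrary genus, such a description exists modulo a prime $p$ if, and only if, the pro-$p$ completion of $\Ga$ is infinite; for $p\ge7$ the same criterion holds modulo all powers of $p$. We deduce that, whenever this completion is infinite, $s_\Ga(n)$ modulo $p$ is neither ultimately periodic nor automatic in any base. The proof has three ingredients: (i)~a descent to positive genus; (ii)~a $p$-adic estimate for character sums of symmetric groups; (iii)~a periodicity theorem for these sums, which comes from the finiteness of the class groups of certain Artin--Schreier curves.
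\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Numbers of subgroups tend to satisfy congruences even when no usable formula for them is known. The prototype goes back to Sylow and Frobenius:
\begin{quote}
(I) \emph{if the prime $p$ divides the order of a finite group, then the number of its subgroups of order $p$ is congruent to $1$ modulo $p$.}
\end{quote}
For a finitely generated group $\Ga$, one studies the number $s_\Ga(n)$ of subgroups of index $n$, and the series
\[
\cS_\Ga(z)=\sum_{n\ge1}s_\Ga(n)z^n.
\]
Their arithmetic theory starts with a discovery of Stothers \cite{St}:
\begin{quote}
(II) \emph{for $\Ga=\mathrm{PSL}_2(\Z)$, the number $s_\Ga(n)$ is odd exactly when $n+3$ or $n+6$ is a power of $2$.}
\end{quote}
M\"uller \cite{Mu} found the corresponding patterns for Hecke groups, and Krattenthaler and M\"uller \cite{KM1} those for their lifts. Higher powers of $2$ are treated in \cite{KKM}, and free subgroups of virtually free groups are counted modulo all prime powers in \cite{KM3,KM4}. The groups in these papers are virtually free, and the basic tool is a differential equation for the generating function. In each case this function turns out to be algebraic modulo $p$. By Christol's theorem \cite{CKMR}, its coefficients can then be read off from the base-$p$ digits of $n$ by a finite automaton.

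Much less is known for the cocompact relatives of the modular group. The growth of $s_\Ga(n)$ was determined by Liebeck and Shalev \cite{LS} and by M\"uller and Schlage-Puchta \cite{MSP}. On the arithmetic side, the closest earlier result known to us is due to M\"uller and Puchta \cite{MP}:
\begin{quote}
(III) \emph{for the fundamental group $\Ga$ of a closed orientable surface of positive genus, $s_\Ga(n)$ is odd exactly when $n$ is a square or twice a square.}
\end{quote}
This paper establishes a general law which allows torsion and arbitrary prime powers, and of which (III) is the simplest case. The role of algebraic functions is taken over by modular forms.

\subsection{}
A cocompact Fuchsian group of genus $g$ with periods $a_1,\dots,a_t\ge2$ has the presentation
\begin{equation}\label{eq:pres}
\Ga=\Big\langle x_1,\dots,x_t,y_1,\dots,y_{2g}\ \Big|\ x_1^{a_1}=\dots=x_t^{a_t}=x_1\cdots x_t\prod_{j=1}^g[y_{2j-1},y_{2j}]=1\Big\rangle,
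\end{equation}
where $2g-2+\sum_i(1-1/a_i)>0$. For a prime $p$, with valuation $v_p$, set
\[
c_p(\Ga)=2g-2+\sum_{i=1}^t\big(1-p^{-v_p(a_i)}\big).
\]
The pro-$p$ completion of $\Ga$ is infinite precisely when $c_p(\Ga)\ge0$. In positive genus this holds for all $p$.

For $\ell\ge2$, let
\[
\Lambda_\ell=\Big\{\bv=(v_0,\dots,v_{\ell-1})\in\Z^\ell:\sum_i v_i=0\Big\},\qquad
Q_\ell(\bv)=\frac\ell2\sum_iv_i^2+\sum_i iv_i.
\]
A function on $\Lambda_\ell$ is called \emph{periodic} if it is invariant under a subgroup of finite index. To a periodic function $\phi:\Lambda_\ell\to\Z$ we attach the \emph{theta series}
\[
\Theta_\phi(z)=\sum_{\bv\in\Lambda_\ell}\phi(\bv)z^{Q_\ell(\bv)}.
\]
We have $Q_\ell(\bv)+\frac{\ell^2-1}{24}=\frac\ell2\sum_i\big(v_i+\frac{2i+1-\ell}{2\ell}\big)^2$. Hence, with $z=e^{2\pi i\tau}$, the function $z^{(\ell^2-1)/24}\Theta_\phi(z)$ is a holomorphic modular form of weight $(\ell-1)/2$ on a congruence subgroup; cf.\ \cite[\S2]{Sh}.

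Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, provides congruences
\begin{equation}\label{eq:main}
\cS_\Ga(z)\equiv\frac{zF'(z)}{F(z)}\pmod{p^\al},\qquad
F(z)=\sum_{w=0}^kz^{pw}\Theta_{\phi_w}(z),\quad F(0)=1.
\end{equation}
If $g\ge1$, such a congruence holds for \emph{every} prime power $p^\al$. If $g=0$, and $\al=1$ or $p\ge7$, it holds if, and only if, the pro-$p$ completion of $\Ga$ is infinite. Modular forms are known to count branched coverings of a torus \cite{EO}. For hyperbolic $\Ga$, however, the series $\cS_\Ga(z)$ diverges for all $z\ne0$, and modularity appears only after reduction.

It follows that digit patterns such as (II) never occur when the pro-$p$ completion is infinite: by Theorem~\ref{thm:auto}, the sequence $s_\Ga(n)$ modulo $p$ is then not automatic in any base. Patterns of another kind take their place. For instance, let $\Ga$ be $\langle x,y\mid[x,y]^3=1\rangle$ or the triangle group $(2,4,12)$. Then Corollary~\ref{cor:cubic} shows the following.
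\begin{quote}
\emph{For a prime $n>5$, the number $s_\Ga(n)$ is odd if, and only if, $x^3-x^2+2x+2$ is irreducible modulo $n$.}
\end{quote}

Two cases of genus zero are not settled here. If the pro-$p$ completion is finite, as it always is for the triangle group $(2,3,7)$, we show that \eqref{eq:main} fails, but we have no substitute for it. If $p\le5$ and $0\le c_p(\Ga)\le2/(p-1)$, we obtain \eqref{eq:main} only for $\al=1$.

In Section~\ref{sec:red} the problem is expressed in terms of character sums $W_a(\la)$ indexed by partitions, and is reduced modulo $p$ to positive genus. Section~\ref{sec:AH} writes $W_a(\la)$ as a determinant built from the Artin--Hasse exponential, and bounds its valuation. The central step is Theorem~\ref{thm:per} in Section~\ref{sec:per}: modulo $p^\al$, the sum $W_a(\la)$ depends periodically on the $p$-core of $\la$. Section~\ref{sec:main} contains the main result and its consequences. Two calculations are deferred to an appendix.

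The sums $W_a(\la)$ are values of Wronskian Appell polynomials \cite{BHSS}. Congruences for special families of these were found by Kaneko and Ochiai \cite{KO} ($a=3$, staircase partitions, primes $p>3$) and by Grosu and Grosu \cite{GG} ($a=2$). The Artin--Hasse exponential is an established tool for $p$-divisibility of homomorphism numbers; see \cite{KM2} and its references. The idea of letting functions on a curve act on a space of power series, in order to control the minors of that space, is borrowed from Krichever's construction in soliton theory \cite{SW}. A $p$-adic version of that theory was developed by Anderson \cite{An} for a different purpose.

\section{A reduction result}\label{sec:red}

\subsection{Partitions}
For a partition $\la$ of $n$, let $\chi_\la$ be the corresponding character of $S_n$, let $H_\la=n!/\chi_\la(1)$ be the product of the hook lengths, and put
\[
W_a(\la)=\sum_{\pi\in S_n,\ \pi^a=1}\frac{\chi_\la(\pi)}{\chi_\la(1)},\qquad
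\omega_\Ga(\la)=H_\la^{2g-2}\prod_{i=1}^tW_{a_i}(\la).
\]
Being a value of a central character, $W_a(\la)$ is an integer. Frobenius' character formula and the exponential formula give (cf.\ \cite{LS,MSP})
\begin{equation}\label{eq:Z}
Z_\Ga(z):=\sum_{n\ge0}|\Hom(\Ga,S_n)|\frac{z^n}{n!}=\sum_\la\omega_\Ga(\la)z^{|\la|},\qquad
\cS_\Ga(z)=\frac{zZ_\Ga'(z)}{Z_\Ga(z)}.
\end{equation}

We recall some standard facts from \cite[Sec.~2.7]{JK} and \cite{GKS}. A set $B$ of non-negative integers $n_1<\dots<n_N$ encodes the partition $\la(B)$ with parts $n_i-i+1$. The set $\{0\}\cup(B+1)$ encodes the same partition. The hook lengths are the differences $n-n'$ with $n\in B$, $n'\notin B$, and $0\le n'<n$. For an arbitrary ordering $n_1,\dots,n_N$ of $B$, put
\[
\De(B)=\prod_{i<j}(n_j-n_i),\qquad H(B)=\frac{n_1!\cdots n_N!}{\De(B)}.
\]
Then $H(B)=\pm H_{\la(B)}$, with the plus sign for the increasing order. We write $W_a(B)$ for $W_a(\la(B))$.

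Call $B$ \emph{$\ell$-closed} if $n\in B$ and $n\ge\ell$ imply $n-\ell\in B$. This means that $\la(B)$ has no hook of length $\ell$; that is, it is an $\ell$-core. Given any $\la$, choose $B$ with $\la(B)=\la$ and with $|B|$ divisible by $\ell$. For $0\le i<\ell$, set
\[
B^{(i)}=\{k\ge0:i+\ell k\in B\},\qquad \la^{(i)}=\la(B^{(i)}),\qquad v_i=|B^{(i)}|-|B|/\ell.
\]
This defines a bijection between partitions $\la$ and pairs consisting of a vector $\bv\in\Lambda_\ell$ and an $\ell$-tuple of partitions $(\la^{(i)})$, the \emph{$\ell$-quotient} of $\la$. One has
\begin{equation}\label{eq:size}
|\la|=Q_\ell(\bv)+\ell\sum_i|\la^{(i)}|.
\end{equation}
The partition $\kappa_\bv$ with vector $\bv$ and empty quotient is the $\ell$-core of $\la$. It is reached by repeatedly lowering elements of $B$ by $\ell$.

For $\ell=p$, the number $w(\la)=\sum_i|\la^{(i)}|$ is the \emph{weight} of $\la$. The hook lengths of $\la$ which are divisible by $p$ are $p$ times the hook lengths of the $\la^{(i)}$. Since $H_\nu$ divides $|\nu|!$, it follows that
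\begin{equation}\label{eq:vH}
v_p(H_\la)=w(\la)+\sum_iv_p(H_{\la^{(i)}}),\qquad w(\la)\le v_p(H_\la)\le\frac{p}{p-1}\,w(\la).
\end{equation}

\subsection{Descent to positive genus}
Part (ii) of the next lemma is a form of the descent principle of Cameron and M\"uller \cite{CM}. We include the short proof.

\begin{lemma}\label{lem:descent}
Let $\Ga$ be any finitely generated group.

{\rm(i)} The congruence $s_\Ga(pn)\equiv s_\Ga(n)\pmod p$ holds for all $n$ if, and only if, the pro-$p$ completion of $\Ga$ is infinite.

{\rm(ii)} Let $\Ga_1$ be a normal subgroup of index $p$. If one of $\Ga,\Ga_1$ has infinite pro-$p$ completion, then so has the other, and $\cS_\Ga\equiv\cS_{\Ga_1}\pmod p$.
\end{lemma}

\begin{proof}
(i) We count modulo $p$ the pairs $A\lhd A'$ of subgroups with $(\Ga:A')=n$ and $(A':A)=p$. By (I), a given $A$ contributes $1$ if $p$ divides $(N_\Ga(A):A)$. The other subgroups of index $pn$ contribute $0$, and their conjugacy classes have lengths divisible by $p$. So the count is $s_\Ga(pn)$. A given $A'$ contributes $(|\Hom(A',C_p)|-1)/(p-1)$. Therefore
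\[
s_\Ga(n)-s_\Ga(pn)\equiv\big|\{A':(\Ga:A')=n,\ \Hom(A',C_p)=0\}\big|\pmod p.
\]
A subgroup counted on the right has trivial image in every finite $p$-quotient of $\Ga$. If these quotients have unbounded order, no such subgroup exists. If there is a largest one, of order $n$, then its kernel is the only such subgroup of index $n$.

(ii) A finite $p$-quotient of $\Ga$ contains the image of $\Ga_1$ with index at most $p$. Conversely, the core in $\Ga$ of a normal subgroup of $p$-power index in $\Ga_1$ has $p$-power index. This proves the first claim. By (i), it remains to treat indices $n$ prime to $p$. A subgroup of index $n$ in $\Ga$ meets $\Ga_1$ in a subgroup $A$ of index $n$ in $\Ga_1$. The subgroups leading to a given $A$ correspond to the subgroups of order $p$ in $N_\Ga(A)/A$. As in (i), their number is $1$ modulo $p$, except for certain $A$ whose $\Ga$-conjugacy classes have lengths divisible by $p$.
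\end{proof}

From now on $\Ga$ is as in \eqref{eq:pres}.

\begin{proposition}\label{prop:red}
The pro-$p$ completion of $\Ga$ is infinite if, and only if, $c_p(\Ga)\ge0$. In that case $\Ga$ has a subgroup $\Ga^*$ of finite index and positive genus such that, modulo $p$, we have $\cS_\Ga\equiv\cS_{\Ga^*}$, and $\omega_\Ga(\kappa)\equiv\omega_{\Ga^*}(\kappa)$ for all $p$-cores $\kappa$.
\end{proposition}

\begin{proof}
Replacing each $a_i$ in \eqref{eq:pres} by its $p$-part does not change the finite $p$-quotients. If $c_p(\Ga)<0$, the resulting group is finite cyclic or finite dihedral. If $g\ge1$, then $\Ga$ maps onto $\Z$, and we take $\Ga^*=\Ga$.

Let $\Ga_1$ be the kernel of an epimorphism $\Ga\to C_p$ which is non-trivial on exactly $k$ of the $x_i$. Each of these $k$ generators contributes the period $a_i/p$ to $\Ga_1$ (periods $1$ being omitted), and each of the others contributes $p$ periods $a_i$. By the Riemann--Hurwitz formula, the genus $g_1$ of $\Ga_1$ satisfies $2g_1-2=p(2g-2)+k(p-1)$. For a $p$-core $\kappa$, the number $H_\kappa$ is prime to $p$, and $\chi_\kappa$ vanishes on elements of order divisible by $p$. Hence $W_a(\kappa)=W_{a/p}(\kappa)$ when $p\mid a$, and Fermat's theorem gives $\omega_{\Ga_1}(\kappa)\equiv\omega_\Ga(\kappa)$.

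Now let $g=0$ and $c_p(\Ga)\ge0$, so that at least three periods are divisible by $p$. If $p$ is odd, we can take $k=3$, and then $g_1\ge1$. If $p=2$ and at least four periods are even, we take $k=4$, and $g_1=1$. If $p=2$ and exactly three periods are even, then two of them are divisible by $4$. Using these two, we obtain a group with four even periods. So positive genus is reached in at most two steps, and Lemma~\ref{lem:descent}(ii) completes the proof.
\end{proof}

\section{Character sums and the Artin--Hasse exponential}\label{sec:AH}

In this section and the next we fix $a=p^eb$ with $p\nmid b$. Let $u$ be a variable, put $U=u^p$, and write $\co{u^n}f$ for the coefficient of $u^n$ in $f$. Put
\[
E(u)=\exp\Big(\sum_{d\mid a}\frac{u^d}d\Big).
\]
Let $\mathsf s_\la$ denote the Schur functions and $\mathsf p_k$ the power sums. The coefficients of $H_\la\mathsf s_\la$, as a polynomial in the $\mathsf p_k$, are the values of the central character of $\la$ on the class sums. In particular they are integers. We obtain $W_a(\la)$ by setting $\mathsf p_k=1$ for $k\mid a$, and $\mathsf p_k=0$ otherwise. Thus, by the Jacobi--Trudi identity \cite[I.3]{Mac},
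\begin{equation}\label{eq:JT}
W_a(B)=H(B)\det\big(\co{u^{n_i}}u^{j-1}E(u)\big)_{1\le i,j\le N}.
\end{equation}
We factor $E(u)=G(u)R(U)$, where
\[
G(u)=\exp\Big(\sum_{d\mid b}\sum_{j\ge0}\frac{u^{dp^j}}{dp^j}\Big),\qquad
R(U)=\exp\Big(-\frac1p\sum_{d\mid b}\sum_{j\ge e}\frac{U^{dp^j}}{dp^j}\Big).
\]
The Artin--Hasse series $\exp(\sum_ju^{p^j}/p^j)$ has coefficients in $\Z_p$, and each $d$ is a $p$-adic unit. Hence $G\in1+u\Z_p[[u]]$. For $f_1,\dots,f_N\in\Z_p[[u]]$, define
\[
\Omega_B(f_1,\dots,f_N)=H(B)\det\big(\co{u^{n_i}}f_j(u)R(U)\big)_{1\le i,j\le N}.
\]
This alternating multilinear form does not depend on the ordering of $B$, and \eqref{eq:JT} becomes
\begin{equation}\label{eq:WO}
W_a(B)=\Omega_B(G,uG,\dots,u^{N-1}G).
\end{equation}

\begin{proposition}\label{prop:val}
Let $\la=\la(B)$. Every value of $\Omega_B$ has valuation at least $(1-p^{-e})w(\la)$. In particular, $\Omega_B$ takes its values in $\Z_p$, and
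\[
v_p(W_a(\la))\ge(1-p^{-e})w(\la).
\]
\end{proposition}

\begin{proof}
Only finitely many coefficients of the $f_j$ matter, so we may assume that the $f_j$ are distinct powers of $u$. The matrix then splits into blocks according to residue classes modulo $p$, and the determinant vanishes unless all blocks are square. In that case the skew Jacobi--Trudi identity \cite[I.5]{Mac} shows that the value is $\pm H_\la\prod_i\mathsf s_{\la^{(i)}/\mu_i}$ for certain partitions $\mu_i$. Here symmetric functions are specialized by $\exp(\sum_k\mathsf p_kU^k/k)=R(U)$. In view of \eqref{eq:vH}, it suffices to prove that
\begin{equation}\label{eq:skew}
v_p(H_\nu\mathsf s_{\nu/\mu})\ge-|\nu|/p^e
\end{equation}
under this specialization. By \cite[I.5, Ex.~3]{Mac}, $\mathsf s_{\nu/\mu}$ is obtained from $\mathsf s_\nu$ by applying the operator
\[
\sum_{\varrho=(1^{m_1}2^{m_2}\cdots)\vdash|\mu|}\chi_\mu(\varrho)\prod_k\frac1{m_k!}\Big(\frac\partial{\partial\mathsf p_k}\Big)^{m_k},
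\]
which preserves $\Z[\mathsf p_1,\mathsf p_2,\dots]$. So $H_\nu\mathsf s_{\nu/\mu}$ is an integral combination of products $\mathsf p_{k_1}\cdots\mathsf p_{k_j}$ with $k_1+\dots+k_j\le|\nu|$. Our specialization has $\mathsf p_k\in\{0,-1/p\}$, with $\mathsf p_k=0$ for $k<p^e$. A non-zero product therefore has $j\le|\nu|/p^e$, whence \eqref{eq:skew}.
\end{proof}

For $a=p=2$ and $\la=(n)$, this is the bound of \cite{CHM} for the number of involutions, which is used in \cite{KM1}.

\section{Periodicity via Artin--Schreier curves}\label{sec:per}

Throughout this section, $m$ and $\ell$ are powers of $p$ greater than $1$, and $0\le r<p$.

\subsection{Construction of a multiplier}
We have $\Z_p[[u]]=\bigoplus_{i=0}^{p-1}u^i\Z_p[[U]]$. The ring $\mathcal O=\Z_p[[U]]^p$ acts on this module, the tuple $(T_0,\dots,T_{p-1})$ multiplying the $i$-th summand by $T_i$. It acts on $\Q_p[[u]]$ in the same way. Set
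\[
V(x)=\sum_{d\mid b}x^d,\qquad\rho(x)=\sum_{j\ge0}V(x^{p^j}),\qquad X=u\frac d{du}-\rho(U).
\]
Since $uG'/G=\rho(u)=V(u)+\rho(U)$, the operator $X$ satisfies
\begin{equation}\label{eq:X1}
X(fG)=\big(uf'+V(u)f\big)G.
\end{equation}
Let $\partial$ be the operator which multiplies $u^iU^k$ by $k$, for $0\le i<p$. Then also
\begin{equation}\label{eq:X2}
X=\xi+p\partial,\qquad\text{where }\xi=\big(i-\rho(U)\big)_{0\le i<p}\in\mathcal O.
\end{equation}

Modulo $p$ we have $\rho-\rho^p\equiv V$. This leads us to the Artin--Schreier curve
\[
\mathcal C_b:\quad y^p-y=V(x)
\]
over $\F_p$. Its affine part is smooth. As $\deg V=b$ is prime to $p$, the curve is absolutely irreducible, and its smooth completion has a single point $\infty$ at infinity. This point is rational, and $x$ and $y$ have poles of orders $p$ and $b$ there. At the rational point $P_i=(0,i)$, the function $x$ is a local parameter, and $y$ has the expansion $i-\rho(x)$. We denote by $h_b$ the class number of $\mathcal C_b$, that is, the order of its finite group of divisor classes of degree zero.

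\begin{lemma}\label{lem:T}
There exist an integer $D\ge1$ and an element $T\in\mathcal O$ with the following properties.
\begin{enumerate}
\item[(a)] The series $U^{-D}T_r$, and the series $T_i$ for $i\ne r$, lie in $1+u^\ell\Z_p[[u^\ell]]$.
\item[(b)] For each $k\ge0$ there is a monic polynomial $g_k\in\Z_p[u]$ of degree $k+D$ such that $T(u^kG)\equiv g_kG\pmod m$.
\end{enumerate}
Here $D$ may be replaced by any positive multiple. If $m=\ell=2$, one can take $D=h_b$.
\end{lemma}

\begin{proof}
Choose a function $\varphi$ on $\mathcal C_b$ with divisor $h_b(P_r-\infty)$. It is regular on the affine part, so
\[
\varphi=\sum_{0\le i<p}\ \sum_{j\ge0}c_{ij}x^jy^i
\]
with finitely many non-zero $c_{ij}\in\F_p$. These monomials have distinct pole orders $pj+bi$. The coefficient of the monomial of highest pole order is multiplicative in $\varphi$, because $y^p-x^b$ has smaller pole order than $x^b$. Replace $\varphi$ by $\varphi^{p-1}$, and put $d=(p-1)h_b$. Then the highest monomial has pole order $d$ and coefficient $1$. Moreover, the expansion of $\varphi$ at $P_r$ begins with $x^d$, and $\varphi(P_i)=1$ for $i\ne r$.

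Regard the $c_{ij}$ as integers between $0$ and $p-1$, and form the operator
\[
\Phi=\sum_{i,j}c_{ij}U^jX^i.
\]
By \eqref{eq:X1}, $U^jX^i$ maps $u^kG$ to $G$ times a monic polynomial of degree $k+pj+bi$. Thus $\Phi$ maps $u^kG$ to $G$ times a monic polynomial of degree $k+d$.

Let $\mathcal D$ be the ring of operators generated by $\mathcal O$ and $\partial$. Modulo $p$, the components of $\sum c_{ij}U^j\xi^i$ are the expansions of $\varphi$ at $P_0,\dots,P_{p-1}$, with $x=U$. By \eqref{eq:X2}, we can therefore choose $f=f(U)\in\mathcal O$ such that
\[
\Phi\in f+p\mathcal D,\qquad f_r\in U^d\big(1+U\Z_p[[U]]\big),\qquad f_i\in1+U\Z_p[[U]]\quad(i\ne r).
\]
If $m=\ell=2$, then $T=f$ and $D=d$ will do.

In general, let $L=m\ell$. Since $f^L\equiv f(U^L)\pmod p$, we have $\Phi^L=f(U^L)+p\Psi$ with $\Psi\in\mathcal D$. The element $f(U^L)$ commutes with $\mathcal O$, and its commutator with $\partial$ is $LU^Lf'(U^L)\in m\mathcal O$. So it is central in $\mathcal D/m\mathcal D$, and the binomial theorem applies. As $\binom mjp^j\equiv0\pmod m$ for $j\ge1$, we find that
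\[
\Phi^{Lm}\equiv f(U^L)^m\pmod{m\mathcal D}.
\]
Hence $T=f(U^L)^m$ satisfies (a) and (b) with $D=dLm$. Multiples of $D$ are obtained from powers of $T$.
\end{proof}

\subsection{Translation of the core}
For $D\ge1$, let $\delta=\{r,r+p,\dots,r+p(D-1)\}$. Put $n^+=n+pD$ if $n\equiv r\pmod p$, and $n^+=n$ otherwise. Define
\[
\tau_r^DB=\delta\cup\{n_1^+,\dots,n_N^+\},
\]
ordered as written. As operations on sets, $\tau_r^D\tau_r^{D'}=\tau_r^{D+D'}$, and $\tau_r^D$ takes $\ell$-closed sets to $\ell$-closed sets. The following calculation is carried out in Section~\ref{app:hook}.

\begin{lemma}\label{lem:hook}
The number $H(\delta)$ and the quotient $H(\tau_r^DB)/H(B)$ are $p$-adic units. If $(p-1)m^2$ divides $D$, they are congruent modulo $m$.
\end{lemma}

\begin{theorem}\label{thm:per}
Given $a$, $m$ and $\ell$, there exists $D\ge1$ such that, for all $r$ and all $\ell$-closed sets $B$,
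\[
W_a(\tau_r^DB)\equiv W_a(B)\quad\text{and}\quad\frac{H(\tau_r^DB)^2}{H(B)^2}\equiv1\pmod m.
\]
The same then holds for all positive multiples of $D$. If $m=\ell=2$, one can take $D=h_b$.
\end{theorem}

\begin{proof}
The statement about multiples follows by iteration, so we may fix $r$. Take $T$ and $D$ from Lemma~\ref{lem:T}, and write $B^+=\tau_r^DB$. Column operations in \eqref{eq:WO}, followed by property (b) and the integrality of $\Omega_{B^+}$, give
\begin{align*}
W_a(B^+)&=\Omega_{B^+}(G,\dots,u^{D-1}G,\ g_0G,\dots,g_{N-1}G)\\
&\equiv\Omega_{B^+}\big(G,\dots,u^{D-1}G,\ T(G),\dots,T(u^{N-1}G)\big)\pmod m.
\end{align*}
We evaluate the last expression exactly. The operator $T$ commutes with multiplication by $R(U)$. By (a), every $f\in\Q_p[[u]]$ satisfies $\co{u^n}Tf=0$ for $n\in\delta$, and
\[
\co{u^{n^+}}Tf=\co{u^n}f+\sum_{k\ge1}\gamma_{n,k}\co{u^{n-k\ell}}f\qquad(n\ge0),
\]
with constants $\gamma_{n,k}$ independent of $f$. The first relation shows that the matrix is block triangular. Since $B$ is $\ell$-closed, the second shows that the lower diagonal block arises from the matrix in \eqref{eq:JT} by unitriangular row operations. In the upper diagonal block, the factor $R(U)$ can be removed by unitriangular row operations, because $\delta$ is $p$-closed. Consequently,
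\begin{equation}\label{eq:step}
W_a(B^+)\equiv\gamma\,\frac{H(B^+)}{H(B)}\,W_a(B)\pmod m,\qquad
\gamma=\det\big(\co{u^n}u^jG\big)_{n\in\delta,\ 0\le j<D}.
\end{equation}

We claim that $\gamma$ is a unit. Consider the map $\Z_p[u]\to\F_p^{\,\delta}$ which sends $f$ to the vector $(\co{u^n}fG\bmod p)_{n\in\delta}$. It is surjective, since $G$ is invertible in $\Z_p[[u]]$. By (a) and (b), it annihilates every $g_k$. As $1,\dots,u^{D-1},g_0,g_1,\dots$ is a basis of $\Z_p[u]$, the images of $1,\dots,u^{D-1}$ span $\F_p^{\,\delta}$. This proves the claim.

For $m=\ell=2$ we are done, since all units are $1$ modulo $2$. In general, choose $D$ divisible by $(p-1)m^2$. By \eqref{eq:step} and Lemma~\ref{lem:hook}, passing from $B$ to $B^+$ multiplies $W_a$ modulo $m$ by $\gamma H(\delta)$, and multiplies $H^2$ by a number congruent to $H(\delta)^2$. These two units do not depend on $B$. After $(p-1)m$ repetitions, both factors are $1$ modulo $m$.
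\end{proof}

\subsection{Periods prime to $p$}
If $p\nmid a$, then Proposition~\ref{prop:val} does not dispose of partitions of large weight. In this case we use a larger lattice.

\begin{proposition}\label{prop:prime}
Let $p\nmid a$, and suppose that $\ell=m^2$ or $\ell=m=p$. Then, modulo $m$, the number $W_a(\la)$ depends only on the $\ell$-core $\kappa_\bv$ of $\la$, and it is a periodic function of $\bv\in\Lambda_\ell$.
\end{proposition}

\begin{proof}
Let $A_n=n!\co{u^n}E$ be the number of solutions of $\pi^a=1$ in $S_n$, with $A_n=0$ for $n<0$, and write $(n)_j=n(n-1)\cdots(n-j+1)$. The recurrence $A_{n+1}=\sum_{d\mid a}(n)_{d-1}A_{n+1-d}$ gives, by induction on $n\ge0$, the classical congruence $A_{n+k}\equiv A_kA_n\pmod k$. Conjugation by a $p$-cycle shows that $A_p\equiv1\pmod p$. Hence $A_m\equiv1\pmod p$, and $A_{m^2}\equiv A_m^m\equiv1\pmod m$. So $A_n$ has period $\ell$ modulo $m$, and period $p$ modulo $p$.

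For $f\in\Z_p[[u]]$, put $\varepsilon_n(f)=n!\co{u^n}fR(U)$. If $f/G=\sum_jf_ju^j$, then
\[
\varepsilon_n(f)=\sum_jf_j\,(n)_jA_{n-j}.
\]
Thus $\varepsilon_n(f)$ lies in $\Z_p$, and has the same two periods in $n$. For $n\equiv r\pmod p$, let $\beta_n=\varepsilon_n(u^r)$. Then $\beta_{n+\ell}\equiv\beta_n\pmod m$ and $\beta_{n+p}\equiv\beta_n\pmod p$.

Since $e=0$, we have $(Xf)R(U)=u\frac d{du}(fR(U))$, so that $\varepsilon_n(Xf)=n\varepsilon_n(f)$. On $u^r\Z_p[[U]]$, the operator $X-r=-\rho(U)+p\partial$ raises the $(p,U)$-adic order, and modulo $p$ it is multiplication by $-\rho(U)=-U+\cdots$. By successive approximation, every element of this summand has the form $q(X-r)u^r$ for some power series $q\in\Z_p[[Y]]$. Write accordingly $u^{j-1}G=\sum_rq_{j,r}(X-r)u^r$. The functional $\varepsilon_n$ is continuous, and it vanishes on the summands with $r\not\equiv n$. Therefore
\[
\varepsilon_n(u^{j-1}G)=\beta_n\,q_{j,r}(n-r)\qquad\text{for }n\equiv r\pmod p.
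\]

Let $B_r=\{n\in B:n\equiv r\pmod p\}$, and order $B$ class by class. The polynomial
\[
\Pi_r(Y)=\prod_{n\in B_r}\big(Y-(n-r)\big)
\]
is monic, and is congruent to a power of $Y$ modulo $p$. By Weierstra\ss{} division, we may replace $q_{j,r}$ by its remainder modulo $\Pi_r$ without changing the values $q_{j,r}(n-r)$ for $n\in B_r$. Let $C$ be the $N\times N$ matrix whose $j$-th column lists the coefficients of these remainders for $r=0,\dots,p-1$. Extracting the Vandermonde determinants $\De(B_r)$ from \eqref{eq:JT}, we obtain
\[
W_a(B)=\det C\cdot\prod_{n\in B}\beta_n\cdot\prod_{r<r'}\ \prod_{n\in B_r,\ n'\in B_{r'}}(n'-n)^{-1}.
\]
The last double product is the inverse of a unit which is an integral polynomial in the coefficients of the $\Pi_r$. Likewise, $C$ modulo $m$ depends only on the $\Pi_r$ modulo $m$. Hence $W_a(B)$ modulo $m$ is determined by the reductions of the $\Pi_r$ and of $\prod_{n\in B}\beta_n$.

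These reductions do not change when an element of $B$ is lowered by $\ell$. This proves the first assertion. Now let $0\le i,j<\ell$ with $i\equiv j\pmod p$, and replace $m$ elements of $B$ which are congruent to $i$ modulo $\ell$ by $m$ elements congruent to $j$. The reductions are again unchanged, because $\beta_i^m\equiv\beta_j^m\pmod m$, and $(Y-y)^m\equiv Y^m\pmod m$ whenever $p\mid y$. As $|B|$ may be taken arbitrarily large, $W_a(\kappa_\bv)$ modulo $m$ is invariant under translation by $m(\be_i-\be_j)$, where the $\be_i$ are the unit vectors. By Theorem~\ref{thm:per}, with $D$ divisible by $\ell$, it is also invariant under translation by
\[
\frac{pD}\ell\sum_{i\equiv r\ (\mathrm{mod}\ p)}\be_i-\frac D\ell\,(1,\dots,1),\qquad0\le r<p.
\]
Together, these vectors span $\Lambda_\ell\otimes\Q$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Ga$ be a cocompact Fuchsian group of genus $g$, and let $p$ be a prime.

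{\rm(i)} Suppose that $g\ge1$, or that $c_p(\Ga)>2/(p-1)$. Then, for every $\al\ge1$, there are a power $\ell$ of $p$ and periodic functions $\phi_0,\dots,\phi_k:\Lambda_\ell\to\Z$, with $\phi_0(0)=1$, such that
\[
\cS_\Ga(z)\equiv z\frac d{dz}\log\sum_{w=0}^kz^{pw}\Theta_{\phi_w}(z)\pmod{p^\al}.
\]
For $p\ge7$, the hypothesis holds whenever the pro-$p$ completion of $\Ga$ is infinite.

{\rm(ii)} If the pro-$p$ completion of $\Ga$ is infinite, then there is a periodic function $\phi:\Lambda_p\to\Z$ with $\phi(0)=1$ and $\phi(\bv)\equiv\omega_\Ga(\kappa_\bv)\pmod p$, and
\[
\cS_\Ga(z)\equiv z\frac d{dz}\log\Theta_\phi(z)\pmod p.
\]

{\rm(iii)} If the pro-$p$ completion of $\Ga$ is finite, then $\cS_\Ga$ is not congruent modulo $p$ to $zF'/F$ for any $F\in1+z\Z[[z]]$.
\end{theorem}

\begin{proof}
(i) Put $c=c_p(\Ga)$ if $g\ge1$, and $c=c_p(\Ga)-2/(p-1)$ if $g=0$. Proposition~\ref{prop:val} and \eqref{eq:vH} give
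\begin{equation}\label{eq:decay}
v_p(\omega_\Ga(\la))\ge c\,w(\la).
\end{equation}
Our hypothesis implies $c\ge0$, so $Z_\Ga\in1+z\Z_p[[z]]$. In \eqref{eq:Z} we may therefore replace $Z_\Ga$ by any series with constant term $1$ which is congruent to it modulo $p^\al$.

Suppose first that $c>0$, and choose $k$ with $ck\ge\al$. By \eqref{eq:size} and \eqref{eq:decay},
\[
Z_\Ga(z)\equiv\sum_{w=0}^kz^{pw}\sum_{\bv\in\Lambda_p}\phi_w(\bv)z^{Q_p(\bv)}\pmod{p^\al}.
\]
Here $\phi_w(\bv)$ is the least non-negative residue of $\sum\omega_\Ga(\la)$, summed over the finitely many $\la$ of weight $w$ with $p$-core $\kappa_\bv$. It remains to show that $\omega_\Ga(\la)$ modulo $p^\al$ is periodic in $\bv$ for each fixed $p$-quotient of weight at most $k$.

All partitions in question are $p^j$-cores as soon as $p^j>pk$, and they satisfy $v_p(H_\la)\le2k$. Apply Theorem~\ref{thm:per} to $p^j$-closed sets, with the modulus $p^{\al+4k}$ and with each of $a_1,\dots,a_t$. The extra factor $p^{4k}$ allows for the denominator $H_\la^2$ when $g=0$. We obtain an integer $D$, which we take divisible by $p$, such that every $\tau_r^D$ preserves $\omega_\Ga$ modulo $p^\al$ on these partitions. The operation $\tau_r^D$ fixes the $p$-quotient, and it translates $\bv$ by $D\be_r-\frac Dp(1,\dots,1)$. These vectors generate a subgroup of finite index in $\Lambda_p$. So the assertion holds with $\ell=p$.

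If $c=0$, then $g=1$ and no period is divisible by $p$. Take $m=p^\al$ and $\ell$ as in Proposition~\ref{prop:prime}. That proposition and \eqref{eq:size} yield
\begin{equation}\label{eq:g1}
Z_\Ga(z)\equiv\Theta_{\phi_0}(z)\prod_{n\ge1}(1-z^{\ell n})^{-\ell}\pmod m,
\end{equation}
where $\phi_0(\bv)\equiv\omega_\Ga(\kappa_\bv)$ is periodic on $\Lambda_\ell$. The logarithmic derivative of the product vanishes modulo $m$, so the assertion holds with $k=0$.

Finally, if $p\ge7$, $g=0$ and $c_p(\Ga)\ge0$, then at least three periods are divisible by $p$, and $c_p(\Ga)\ge1-3/p>2/(p-1)$.

(ii) Periodicity follows from Theorem~\ref{thm:per} with $m=\ell=p$. For the congruence we may assume that $g\ge1$, by Proposition~\ref{prop:red}. It then follows from \eqref{eq:decay} if $c>0$, and from \eqref{eq:g1} with $\ell=m=p$ if $c=0$.

(iii) Write $F=\prod_{d\ge1}(1-\gamma_dz^d)^{-1}$ with $\gamma_d\in\Z$. The coefficient of $z^n$ in $zF'/F$ is $\sum_{d\mid n}d\gamma_d^{n/d}$. Modulo $p$, it does not change when $n$ is replaced by $pn$. Now apply Lemma~\ref{lem:descent}(i).
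\end{proof}

Recall that a sequence $s(n)$ is \emph{$k$-automatic} if there are only finitely many distinct subsequences $(s(k^in+j))_{n\ge0}$ with $i\ge0$ and $0\le j<k^i$. Ultimately periodic sequences are $k$-automatic for every $k\ge2$. We put $s_\Ga(0)=0$, and write $\cE(z)=\sum_{n\ge1}\sigma(n)z^n$, where $\sigma(n)$ is the sum of the divisors of $n$. By \eqref{eq:size}, the constant function $1$ on $\Lambda_p$ has theta series $\Theta_1=\prod_n(1-z^{pn})^p/(1-z^n)$. Hence
\begin{equation}\label{eq:sigma}
z\Theta_1'/\Theta_1\equiv\cE\pmod p.
\end{equation}

\begin{theorem}\label{thm:auto}
Let $\Ga$ be a cocompact Fuchsian group with infinite pro-$p$ completion, and let $J(z)=z^{-1}+744+\cdots$ be the modular invariant. Then $\cS_\Ga$ modulo $p$ is algebraic over $\F_p(J)$ and transcendental over $\F_p(z)$. The sequence $s_\Ga(n)$ modulo $p$ is not $k$-automatic for any $k\ge2$.

In particular, if $\Ga$ has positive genus, then $s_\Ga(n)$ is neither automatic nor ultimately periodic modulo any integer greater than $1$.
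\end{theorem}

\begin{proof}
Let $\mathcal M$ be the algebraic closure of $\F_p(J)$ in $\F_p((z))$. Suppose that $f\in\Z((z))$ is the expansion of a meromorphic modular form of integral weight $w$ on a congruence subgroup. We first note that its reduction lies in $\mathcal M$. Indeed, the normalized Eisenstein series $E_{4p-4}$ is congruent to $1$ modulo $p$, and the modular function $f^{4p-4}/E_{4p-4}^{\,w}$ is algebraically dependent on $J$. Both have rational coefficients, so the relation can be chosen with coprime integer coefficients. Its reduction is a non-trivial equation for $f$ over $\F_p(J)$. Taking $f=J(z^k)$, we see that $\mathcal M$ is stable under $z\mapsto z^k$.

With $\phi$ as in Theorem~\ref{thm:main}(ii), the quotient $\Theta_\phi/\Theta_1\in1+z\Z[[z]]$ is a modular function. Its logarithmic derivative is a meromorphic form of weight $2$. By \eqref{eq:sigma}, it follows that $\cS_\Ga-\cE\in\mathcal M$. The series $\cE(z)-(p+1)\cE(z^p)+p\cE(z^{p^2})$ is a modular form of weight $2$ on $\Ga_0(p^2)$, and it reduces to $\cE-\cE^p$. Thus $\cE\in\mathcal M$, and so $\cS_\Ga\in\mathcal M$.

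Voloch \cite{Vo} proved that, in characteristic $p$, the parameter $z$ of the Tate curve is transcendental over the field generated over $\overline{\F}_p$ by the coefficients of that curve; see also \cite{Th}. This field contains $J$. So $z$ is transcendental over $\mathcal M$, and the non-constant series $\cS_\Ga$ is transcendental over $\F_p(z)$.

Suppose that $s_\Ga(n)$ modulo $p$ is $k$-automatic, and let $f_1,\dots,f_d$ be the generating functions of the subsequences in the definition. Each $f_i(z)$ is an $\F_p[z]$-linear combination of the $f_j(z^k)$. Therefore the $d+1$ series $\cS_\Ga(z^{k^i})$, $0\le i\le d$, lie in the span of the $d$ series $f_j(z^{k^d})$, and they are linearly dependent over $\F_p[z]$. They belong to $\mathcal M$, over which $z$ is transcendental, so they are linearly dependent over $\F_p$. This is impossible, since their initial terms are the distinct powers $z^{k^i}$.
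\end{proof}

For surface groups, the function $\phi$ has a closed form.

\begin{corollary}
For the fundamental group of a closed orientable surface of genus $g\ge2$, Theorem~{\rm\ref{thm:main}(ii)} holds with
\[
\phi(\bv)\equiv\prod_{0\le i<j<p}(j-i)^{(g-1)(v_j-v_i)(v_j-v_i+1)}\pmod p.
\]
In particular, $s_\Ga(n)\equiv\sigma(n)\pmod p$ whenever $p-1$ divides $2g-2$.
\end{corollary}

\begin{proof}
Let $B$ be a $p$-closed set encoding $\kappa_\bv$, with $|B|$ divisible by $p$, and let $i<j$. There are $(v_j-v_i)(v_j-v_i+1)/2$ pairs $n>n'\ge0$ with $n\in B$, $n'\notin B$, and $\{n,n'\}\equiv\{i,j\}\pmod p$. Each gives a hook length congruent to $\pm(j-i)$, and all hooks arise in this way. The last assertion follows from \eqref{eq:sigma}.
\end{proof}

For $p=2$ this is (III). With torsion present, the parity pattern is as follows.

\begin{corollary}\label{cor:parity}
Suppose that $c_2(\Ga)\ge0$, and let $b_i$ be the odd part of $a_i$. Let $\mathcal N$ be the set of integers $k\ge0$ such that $W_{b_i}\big((k,k-1,\dots,1)\big)$ is odd for all $i$. Then $\mathcal N$ is a union of residue classes modulo the least common multiple of the class numbers $h_{b_i}$, and
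\[
\cS_\Ga(z)\equiv z\frac d{dz}\log\sum_{k\in\mathcal N}z^{k(k+1)/2}\pmod2.
\]
\end{corollary}

\begin{proof}
The $2$-cores are the staircases $(k,k-1,\dots,1)=\la(\{0,2,\dots,2k\})$, and $W_{a_i}$ agrees with $W_{b_i}$ on them. The operation $\tau_0^D$ replaces $k$ by $k+D$. Now apply Theorems~\ref{thm:per} and \ref{thm:main}(ii).
\end{proof}

We finish with the first case in which a curve of positive genus occurs. The elliptic curve $\mathcal C_3:y^2+y=x^3+x$ has five points over $\F_2$, so $h_3=5$. On the staircases with $k=0,1,2$, the sum $W_3$ takes the values $1,1,0$. The staircases with $k=3,4$ are encoded by $\tau_0^5\{1\}$ and $\tau_0^5\emptyset$, so they give odd values. Hence the value is even exactly for $k\equiv2\pmod5$. In Section~\ref{app:cubic} we convert this into the following rule.

\begin{corollary}\label{cor:cubic}
Suppose that $c_2(\Ga)\ge0$, that every period has odd part $1$ or $3$, and that $3$ occurs. Put $P(x)=x^3-x^2+2x+2$. If $5\mid n$, then $s_\Ga(n)$ is odd if, and only if, $n/5$ is a square or twice a square. If $5\nmid n$, then $s_\Ga(n)$ is odd if, and only if, every odd prime $q$ satisfies
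\[
\begin{cases}
v_q(n)\not\equiv2\pmod3&\text{if $P$ is irreducible modulo $q$,}\\
v_q(n)\equiv0\pmod2&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\appendix
\section{Two auxiliary calculations}

\subsection{Proof of Lemma~\ref{lem:hook}}\label{app:hook}
The set $\delta$ encodes a $p$-core, so $H(\delta)$ is a unit. Let $B_r$ be the set of elements of $B$ congruent to $r$ modulo $p$. By definition,
\[
\frac{H(\tau_r^DB)}{H(\delta)H(B)}=
\prod_{n\in B_r}\frac{(n+pD)!}{n!\prod_{k\in\delta}(n+pD-k)}\cdot
\prod_{n\in B\setminus B_r}\prod_{k\in\delta}\frac1{n-k}\cdot
\prod_{i<j}\frac{n_j-n_i}{n_j^+-n_i^+}.
\]
For $n\in B_r$, the numbers $n+pD-k$ are exactly the multiples of $p$ in the interval $(n,n+pD]$. So the factor belonging to $n$ is the product of the integers prime to $p$ in that interval. For $n\in B\setminus B_r$, the numbers $n-k$ are prime to $p$. A factor of the last product is either $1$ or a quotient of two units which differ by $\pm pD$. Thus the whole expression is a unit.

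Now let $(p-1)m^2$ divide $D$. The last product is then $1$ modulo $m$. In the factor belonging to any one $n$, each residue class modulo $m$ which occurs does so $pD/m$ times. This is a multiple of the order of $(\Z/m\Z)^\times$, so these factors are $1$ modulo $m$ as well.\qed

\subsection{Proof of Corollary~\ref{cor:cubic}}\label{app:cubic}
The polynomial $P$ has discriminant $-200$, which is also the discriminant of the cubic field $K$ that it defines. Write $\zeta_K(s)/\zeta(s)=\sum_na(n)n^{-s}$ and $f(z)=\sum_na(n)z^n$. This quotient is the $L$-function of a cubic ring class character of $\Q(\sqrt{-2})$ of conductor $5$. By Hecke's theorem (cf.\ \cite[\S7]{Se}), $f$ is a modular form of weight $1$ on $\Ga_0(200)$ with character $\big(\frac{-8}\cdot\big)$.

Since $P\equiv x^2(x-1)\pmod2$ and $P\equiv(x-2)^3\pmod5$, we have $a(2n)=a(n)$ and $a(5n)=0$. At any other prime $q$, the Euler factor is $(1+q^{-s}+q^{-2s})^{-1}$, $(1-q^{-2s})^{-1}$ or $(1-q^{-s})^{-2}$, according as $P$ has $0$, $1$ or $3$ roots modulo $q$. The corollary is therefore equivalent to
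\begin{equation}\label{eq:cubic}
\cS_\Ga(z)\equiv f(z)+\cE(z^5)\pmod2.
\end{equation}

All congruences below are modulo $2$. Let $\psi(z)=\sum_{k\ge0}z^{k(k+1)/2}\equiv\prod_n(1-z^n)^3$. Let $\eta$ be Dedekind's function, and put $y=\eta(25\tau)/\eta(\tau)=z+\cdots$. By Corollary~\ref{cor:parity}, $\cS_\Ga\equiv zF'/F$ with
\[
F=\psi(z)-z^3\psi(z^{25})\equiv\psi(z)(1+y^3).
\]
The two series
\begin{align*}
f_1&=zy'/y=1+\cE(z)-25\,\cE(z^{25}),\\
f_2&=f(z)\sum_{i,j\in\Z}z^{i^2+2j^2}+3\,\cE(z)-8\,\cE(z^2)+5\,\cE(z^5)
\end{align*}
are holomorphic modular forms of weight $2$ on $\Ga_0(200)$. They satisfy
\[
\cS_\Ga\equiv\cE+\frac{y^3f_1}{1+y^3},\qquad f_2\equiv f+\cE+\cE(z^5).
\]
By the standard criterion for eta quotients \cite[Theorems~1.64 and 1.65]{Ono}, both $f_3=\eta(\tau)^5/\eta(5\tau)$ and $y^3f_3=\eta(\tau)^2\eta(25\tau)^3/\eta(5\tau)$ are holomorphic forms of weight $2$ on $\Ga_0(25)$ with character $\big(\frac5\cdot\big)$. Hence the left-hand side of
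\[
f_3\big(y^3f_1-(1+y^3)f_2\big)\equiv f_3\,(1+y^3)\big(\cS_\Ga-f-\cE(z^5)\big)
\]
is a holomorphic form of weight $4$ on $\Ga_0(200)$, with quadratic character and integral coefficients. The group $\Ga_0(200)$ has index $360$ in $\mathrm{SL}_2(\Z)$. By Sturm's theorem \cite{Stu}, such a form vanishes modulo $2$ if its coefficients do so up to the exponent $4\cdot360/12=120$. Since $f_3(1+y^3)$ has constant term $1$, it suffices to check \eqref{eq:cubic} up to $z^{120}$.

On each side of \eqref{eq:cubic}, the coefficients of $z^n$ and $z^{2n}$ are congruent, so only odd $n$ need be considered. The left-hand side is computed from $F\cS_\Ga\equiv zF'$, where
\[
F=1+z+z^6+z^{10}+z^{15}+z^{21}+z^{36}+z^{45}+z^{55}+z^{66}+z^{91}+z^{105}+z^{120}+\cdots.
\]
The right-hand side is computed from the Euler factors. The primes below $120$ modulo which $P$ is irreducible are $3$, $11$, $17$, $19$, $41$, $67$, $73$, $83$, $89$, $107$ and $113$. On both sides, the odd $n<120$ with odd coefficient turn out to be
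\[
1,\,3,\,5,\,11,\,17,\,19,\,27,\,33,\,41,\,45,\,49,\,51,\,57,\,67,\,73,\,81,\,83,\,89,\,107,\,113.
\]
This proves \eqref{eq:cubic}.\qed

\end{document}
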